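\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\pl}{\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of Keevash's decomposition theorem\\ for labelled complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Keevash's \emph{The existence of designs II}, in full generality and with better constants. The proof needs neither an algebraic template nor a description of the decomposition lattice. Its main new ingredient is an explicit integral absorber, which does not rely on local decodability and comes down to rounding flows in a hypercube.
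\end{abstract}

\section{Introduction}

The existence conjecture for designs was settled by Keevash \cite{K1}, whose paper can be consulted for its history. In the sequel \cite{K2} he obtained a much more general theorem, in which edges may carry labels, colours and multiplicities. Informally, it says that a sufficiently extendable structure can be decomposed into given patterns once the problem has an integer solution and a well spread approximate fractional solution. Resolvable designs, large sets of designs and many coloured and partite decompositions are deduced from it in \cite{K2}, and it continues to find new uses (see e.g.\ \cite{WLS}).

Here we give a short proof of this theorem. Apart from Chernoff bounds, the only result that we quote is a standard form of the nibble. The statement needs some preparation and appears in section \ref{sec:main}, so we begin by discussing earlier proofs and what is different about this one.

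\subsection{Earlier proofs}

For ordinary designs there are now several proofs: by randomised algebraic construction \cite{K1}, by iterative absorption \cite{GKLO}, by refined absorption \cite{DP,DKP}, and Keevash's short proof \cite{K3}, which is the closest to ours. Refined absorption has also been adapted to Latin squares \cite{LP}.

For the general theorem we know only the original proof, which occupies sections 3--6 of \cite{K2} and refers to \cite{K1} for a number of steps. It uses an algebraic template with its cascades, a characterisation of the decomposition lattice with two quantitative refinements, and an induction on $q$ that alternates randomised rounding with reduction of the support. None of these is needed here. In particular, we neither use nor reprove the characterisation of the lattice.

We follow the plan of Delcourt and Postle \cite{DP} in the form given in \cite{K3}. One sets aside a sparse reserve and an absorber for it, boosts the regularity of what remains (an idea from \cite{GKLO}), applies the nibble, covers the leave using the reserve, and absorbs. In \cite{K3}, both the boosting and the absorber (whose integral part is based on \cite{KSS}) depend on \emph{local decodability}: a fixed multiple of a single edge is an integer combination of cliques. This fails already for triangles in a tripartite graph.

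\subsection{Decomposition lattices}

Our main task is therefore to find, without local decodability, a sparse family of small lattice vectors whose subset sums include every possible leftover in the reserve. There are three steps.

\emph{Transfer.} The complete complex can be mapped into the given one so that the edges we care about are fixed and the other vertices move only slightly. So all the algebra can be done in a complete complex.

\emph{Localisation.} An explicit identity splits a lattice vector into pieces, one for each set $S$ of at most $r$ vertices. The piece for $S$ is a partite problem with no symmetry group, and we may choose its vertex set. Choosing single points gives the boosting step. Choosing small subcubes that depend on $S$ turns one sparse problem into many dense ones that hardly overlap.

\emph{Rounding.} The dense problems reduce to flows in a product of hypercubes. Here there is an obvious bounded real solution and an obvious unbounded integer solution. Their difference is a combination of $4$-cycles, and we round its coefficients.

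We believe that this construction is new, but its tools have precedents. The transfer is an acyclic carrier argument, and averaging over random cones follows Gromov \cite{Gr}. Formula \eqref{eq:tau} is the chromatic subdivision (see \cite{HS}). Rounding real fillings to integer ones is familiar in quantitative topology \cite{CDMW}. Cancelling degrees level by level with octahedra goes back to \cite{GJ,W} and is also used in \cite{K2}. Integral decompositions that meet the roots only inside single edges, as in Lemma \ref{fill}, appear in \cite{HP}. Section \ref{sec:ex} adapts the clique exchanges of \cite{K1,K3}, the hinges of \cite{DKP}, the fake edges of \cite{DP}, and the use in \cite{K2} of an octahedron to match differently labelled copies of an edge.

\subsection{Organisation}

Section \ref{sec:basic} contains the definitions and two short lemmas on chains. In section \ref{sec:main} we state the theorem and prove it modulo an absorber lemma and a rational decomposition lemma. Section \ref{sec:ex} reduces the first of these to a bounded integral decomposition lemma. Section \ref{sec:int} covers transfer and localisation and proves the rational lemma. Section \ref{sec:bdd} proves the bounded integral lemma.

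\subsection{Notation}

We fix $q>r\ge1$ and $D$, and write $Q=\binom qr$ and $V=[n]$. The set of $j$-subsets of $I$ is $I_j$. Implicit constants depend only on $q$ and $D$, and we always take $\omega$ small and $n$ large compared with them. Sets and multisets are identified with their characteristic vectors, and $\|\cdot\|$ is the maximum norm. An event holds \emph{whp} if it fails with probability smaller than any fixed power of $n$.

A function $\mu:V_r\to\mb{R}_{\ge0}$ is \emph{$\theta$-bounded} if $\sum_{e\supseteq f}\mu(e)\le\theta n$ for all $f\in V_{r-1}$. We apply this term to multisets of $r$-faces or atoms (defined below) by counting how many lie at each $r$-set.

\section{Basic structures} \label{sec:basic}

The definitions in the first two subsections are those of \cite{K2}, rephrased. The other two subsections introduce the objects used in our proof.

\subsection{Complexes and atoms}

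\begin{defn} (complexes)
A \emph{face} on a set $X$ is an injection $\psi:B\to X$ with $B\sub[q]$. It is a \emph{$j$-face} if $|B|=j$, and we say that the vertex $\psi(l)$ has \emph{label} $l$. We write $\sigma\sub\psi$ if $\sigma$ is a restriction of $\psi$. A \emph{complex} $\Phi$ is a set of faces closed under restriction, and $\Phi_j$ is its set of $j$-faces.

For a group $\Sigma\le S_q$, let $\Sigma^\le$ be the complex of restrictions of its elements. If $\lambda\in\Sigma^\le$ has image $\Dom\psi$ then $\psi\lambda=\psi\circ\lambda$ is a \emph{relabelling} of $\psi$. Note that $\psi$ and $\psi\lambda$ determine $\lambda$. A complex is \emph{$\Sigma$-adapted} if it is closed under relabelling.
\end{defn}

From now on $\Phi$ is a $\Sigma$-adapted complex with vertex set $V$.

\begin{defn} (atoms and molecules)
A \emph{$\Sigma^\le$-family} $\mc{A}$ is a set of copies of $\Sigma^\le$, which we call \emph{types}. A system $\gamma\in(\mb{Z}^D)^{\mc{A}_r}$ assigns a vector $\gamma^A_\lambda\in\mb{Z}^D$ to each $r$-face $\lambda$ of each type $A$. For an $r$-face $\psi$ on any set, let $a_A(\psi)$ be the vector with entry $\gamma^A_\lambda$ at each relabelling $\psi\lambda$ and zero elsewhere. If it is nonzero we call it an \emph{atom}, lying \emph{at} $\im\psi$. We say $\gamma$ is \emph{elementary} if the distinct atoms $a_A(\psi)$ with $\psi\in\Phi_r$ are linearly independent.

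A \emph{molecule} is a pair $(A,\phi)$ of a type and a $q$-face; it is \emph{in $\Phi$} if $\phi\in\Phi$. Put
\[ \pl(A,\phi)=\sum_{B\in[q]_r}a_A(\phi|_B), \]
and extend $\pl$ linearly. The \emph{decomposition lattice} $\mc{L}=\langle\gamma(\Phi)\rangle$ is generated by these vectors for the molecules in $\Phi$. A \emph{$\gamma(\Phi)$-decomposition} of $G$ is a set $\mc{D}$ of molecules in $\Phi$ with $\pl\mc{D}=G$.
\end{defn}

We assume that $\gamma$ is elementary. As in \cite{K2}, types with identical values of $\gamma$ are not repeated. Then $|\mc{A}|=O(1)$, because $\gamma^A$ is determined by $\pl(A,\phi)$ for any one $\phi\in\Phi_q$, and at most $Dq^r$ atoms are supported on the relabellings of a given face of $\Phi$. We need only the following facts about atoms.

\begin{lemma} \label{atoms}
Whether $a_A(\psi)=0$ depends only on $A$ and $\Dom\psi$. If $a_A(\psi)=a_{A'}(\psi')\ne0$ then $\psi'$ is a relabelling $\psi\lambda$, and $a_A(\chi)=a_{A'}(\chi\lambda)$ for every face $\chi$ with $\Dom\chi=\Dom\psi$.
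\end{lemma}

\begin{proof}
Equal nonzero vectors have equal supports, so $\psi$ and $\psi'$ have a common relabelling, whence $\psi'=\psi\lambda$. The other claims follow by renaming vertices.
\end{proof}

Henceforth we regard the distinct atoms, on whatever vertex set, as a basis of a free abelian group, and write $J_x$ for the coefficient of the atom $x$ in $J$. As $\gamma$ is elementary, this changes nothing for combinations of atoms from $\Phi$. There are $O(1)$ atoms at each $r$-set, and $O(1)$ possibilities for the pattern of equalities in Lemma \ref{atoms}.

\subsection{Extendability and regularity}

Let $G\in\mc{L}$. Let $\gamma[G]^A$ be the set of $\psi\in\Phi_r$ with $G-a_A(\psi)\ge0$, and let $\Phi^A$ be the complex of faces of $\Phi$ all of whose $r$-faces lie in $\gamma[G]^A$. If $G_x>0$ we call $x$ an \emph{atom of $G$}.

\begin{defn} (extendability)
Let $H$ be a complex in which each vertex occurs with only one label and each label is given to at most $h$ vertices. Let $H[F]$ be the subcomplex induced by $F\sub V(H)$. An \emph{embedding} in $\Phi$ is an injection of the vertices that takes faces to faces of $\Phi$. The pair $(\Phi,\gamma[G]^A)$ is \emph{$(\omega,h)$-extendable} if, for all such $H$ and $F$, every embedding of $H[F]$ in $\Phi$ extends in at least $\omega n^{|V(H)\sm F|}$ ways to an embedding of $H$ that takes the $r$-faces outside $H[F]$ into $\gamma[G]^A$.
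\end{defn}

\begin{defn} (regularity)
We say $G$ is \emph{$(\gamma,c,\omega)$-regular} in $\Phi$ if there are weights $y_M\in[\omega n^{r-q},\omega^{-1}n^{r-q}]$ on the molecules $M$ in $\Phi$ with $\pl M\le G$ such that $(\pl y)_x=(1\pm c)G_x$ for every atom $x$.
\end{defn}

Extendability forces $G\ge0$. Beyond that, we only use it one vertex at a time. Take a type $A$, a label $l$, and a nonempty family of faces of $\Phi^A$ that avoid the label $l$, in which each vertex occurs with one label and each label is given to at most $h$ vertices. Its \emph{common neighbourhood} is the set of $v\in V$ such that $\psi\cup(l\mapsto v)\in\Phi^A$ for every $\psi$ in the family. If all $(\Phi,\gamma[G]^A)$ are $(\omega,h)$-extendable then
\begin{equation} \label{eq:ext}
\text{every common neighbourhood has at least $\omega n$ vertices.}
\end{equation}

\subsection{Chains and cells}

\begin{defn} (chains)
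A \emph{chain} on $B$ is a finite integer combination $J$ of functions with domain $B$. Its \emph{size} is the sum of the absolute values of its coefficients, and $J=J^+-J^-$ splits it into positive and negative parts. We extend restriction $J|_C$, relabelling $J\lambda$ and $a_A(J)$ linearly. For chains on disjoint sets, $J\otimes J'$ is the bilinear extension of the union of functions. We call $J$ \emph{null} if $J|_C=0$ for all $C\subsetneq B$.
\end{defn}

\begin{defn} (cells)
A \emph{cell} of type $A$ is a family $J=(J_B:B\in[q]_r)$ of chains of faces, with $J_B$ on $B$, such that $J_B|_{B\cap B'}=J_{B'}|_{B\cap B'}$ for all $B,B'$. We often view it as a single combination of $r$-faces. Its \emph{value} is $\pl J=\sum_Ba_A(J_B)$. It is \emph{legal} if all its faces lie in $\Phi^A$.
\end{defn}

There are two basic examples. One is the \emph{skeleton} $[P]=(P|_B:B\in[q]_r)$ of a chain $P$ of $q$-faces. The other is a null chain of $r$-faces, with all other components zero. Sums and differences of cells of one type are cells.

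The following identity will be used twice.

\begin{lemma} \label{expand}
Let $K$ be a complex. Suppose that for all $\sigma\sub\psi\in K$ we have a chain $\Pi_\sigma(\psi)$ on $\Dom\psi\sm\Dom\sigma$, where $\Pi_\psi(\psi)$ is the empty function, and $\Pi_\sigma(\psi')$ is the restriction of $\Pi_\sigma(\psi)$ whenever $\sigma\sub\psi'\sub\psi$. Define chains $z(\psi)$ on $\Dom\psi$ recursively by
\begin{equation} \label{eq:expand}
\psi=\sum_{\sigma\sub\psi}z(\sigma)\otimes\Pi_\sigma(\psi).
\end{equation}
Then every $z(\psi)$ is null.
\end{lemma}

\begin{proof}
Delete a label $l$ from both sides of \eqref{eq:expand}. The left side becomes a face $\psi'$. The terms with $l\notin\Dom\sigma$ sum to $\psi'$, by \eqref{eq:expand} for $\psi'$. The terms with $l\in\Dom\sigma$ and $\sigma\ne\psi$ vanish by induction. So the remaining term, which is the restriction of $z(\psi)$, is zero.
\end{proof}

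\subsection{Gadgets}

We take $h=2^{q+1}$ throughout.

\begin{defn} (gadgets)
Let $K\sub\Phi^A$ be a complex of faces with at most $r$ vertices. We call its vertices \emph{roots}; a root may occur with several labels. A \emph{gadget} of type $A$ on $K$ is a complex $H\supseteq K$ with an ordered list of $O(1)$ \emph{new} vertices, each occurring with one label only. We require that the faces with no new vertex are those of $K$, and call the other faces \emph{new}. For each new vertex $v$, we also require of the faces whose last new vertex is $v$ that
\begin{enumerate}
\item their root parts are restrictions of a single face of $K$, and
\item together they use at most $h$ vertices of each label.
\end{enumerate}
\end{defn}

We embed a gadget by placing its new vertices in order. An \emph{option} for $v$ is a vertex of $V$, not yet used in this gadget, that puts all faces with last new vertex $v$ into $\Phi^A$. By (i) and (ii), the options include all but $O(1)$ vertices of a common neighbourhood.

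\begin{lemma} \label{fill} (filling)
Let $B\sub[q]$, and let $\mc{C}$ be a family of subsets of $B$ of size at most $r$, closed under taking subsets. Let $(J_C:C\in\mc{C})$ be chains in $\Phi^A$ of size $O(1)$, with $J_C$ on $C$ and $J_C|_{C'}=J_{C'}$ for $C'\sub C$. Let $K$ be the complex generated by their faces. Then some gadget on $K$ contains a chain $\hat J$ on $B$ of size $O(1)$ with $\hat J|_C=J_C$ for all $C\in\mc{C}$.

In particular, every legal cell of size $O(1)$ is the skeleton of a chain of size $O(1)$ in a gadget.
\end{lemma}

\begin{proof}
For each $\sigma\in K$, in increasing order of size, introduce a face $w_\sigma$ with domain $B\sm\Dom\sigma$ on its own new vertices. Apply Lemma \ref{expand} with $\Pi_\sigma(\psi)$ the appropriate restriction of $w_\sigma$. Writing $J(\sigma)$ for the coefficient of $\sigma$ in $J_{\Dom\sigma}$, put
\[ \hat J=\sum_{\sigma\in K}J(\sigma)\,z(\sigma)\otimes w_\sigma. \]
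On restricting to $C\in\mc{C}$, the terms with $\Dom\sigma\not\sub C$ vanish, as $z(\sigma)$ is null. In the other terms, $J(\sigma)$ is the sum of $J(\psi)$ over $\psi\supseteq\sigma$ with domain $C$. So \eqref{eq:expand} gives $\hat J|_C=\sum_\psi J(\psi)\psi=J_C$.

By induction, each face of $z(\sigma)\otimes w_\sigma$ is the union of some $\sigma_0$ with restrictions of $w_{\sigma_0},\dots,w_{\sigma_t}$, where $\sigma_0\subsetneq\dots\subsetneq\sigma_t=\sigma$. Hence a subface whose last new vertex is in $w_\sigma$ uses only $\sigma$ and the $w_{\sigma'}$ with $\sigma'\sub\sigma$. These have at most $2^r+1\le h$ vertices of each label, so we have a gadget.
\end{proof}

\section{Main theorem} \label{sec:main}

\begin{theo} \label{main}
Let $q>r\ge1$ and $D\ge1$, and put $h=2^{q+1}$ and $\delta=2^{-10q^2}$. There exist $\omega_0>0$ and $n_0$ with the following property. Suppose $n>n_0$, $n^{-\delta}<\omega<\omega_0$ and $c\le\omega^{q+4}$. Suppose $\Sigma\le S_q$, that $\Phi$ is a $\Sigma$-adapted complex on $[n]$, and that $\gamma\in(\mb{Z}^D)^{\mc{A}_r}$ is an elementary system on a $\Sigma^\le$-family $\mc{A}$. If $G\in\langle\gamma(\Phi)\rangle$ is $(\gamma,c,\omega)$-regular in $\Phi$, and $(\Phi,\gamma[G]^A)$ is $(\omega,h)$-extendable for all $A\in\mc{A}$, then $G$ has a $\gamma(\Phi)$-decomposition.
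\end{theo}

\begin{rem}
Theorem 3.1 of \cite{K2} has $h=2^{50q^3}$, $\delta=2^{-10^3q^5}$ and $c\le\omega^{h^{20}}$, which are stronger hypotheses. It also nominally allows $q=r$. In that case every atom is a molecule, so the assertion is trivial if molecules may be repeated. It is false if they may not: take $\Phi$ complete, $\Sigma$ trivial, one type with $\gamma=1$, and $G=2$ everywhere. So $q>r$ is the whole content of the theorem.
\end{rem}

We use the following parameters, where $0\le i\le r+1$:
\begin{gather*}
k=\lceil\log_2n\rceil,\qquad k_i=(5r)^i\lfloor2^{-7q^2}k\rfloor,\qquad m_i=2^{k_i},\qquad
\rho=1/m_{r+1},\qquad \beta=2^{-2q-9}.
\end{gather*}
Thus $m_{i+1}=m_i^{5r}$, and $m_0$ is at least a fixed power of $n$. From $(5r)^{r+1}\le2^{2q^2}$ and $(Q+2)(r+2)\le2^{2q}$ we have
\begin{equation} \label{eq:param}
m_0\ge\omega^{-20q}\qquad\text{and}\qquad n^{-\beta}\le\rho^{(Q+2)(r+2)}.
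\end{equation}

\subsection{Probabilistic methods}

We use the usual Chernoff bounds for sums of independent indicators and for hypergeometric variables, and also the following standard variant. If $X_1,X_2,\ldots\in[0,b]$ are revealed in order, and their conditional expectations have deterministic upper bounds summing to at most $\nu$, then $\mb{P}(\sum X_i\ge2\nu)\le e^{-\nu/3b}$.

For the nibble we quote Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}, with their $\delta$ equal to $1/2$.

\begin{theo} \label{egj}
Let $s\ge2$ and $\varepsilon=1/(100s^2)$, and let $\Delta$ be sufficiently large. Let $\mc{H}$ be an $s$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Given at most $\exp(\Delta^{\varepsilon^2})$ nonnegative weight functions $w$ on its edges, each with $w(\mc{H})\ge\|w\|\Delta^{3/2}$, there is a matching whose $w$-weight is $(1\pm\Delta^{-\varepsilon})w(\mc{H})/\Delta$ for each $w$.
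\end{theo}

Gadgets will be made edge-disjoint by the usual random greedy algorithm.

\begin{lemma} \label{greedy}
Let $\xi\le\omega$ and $n^{-1/4}\le\theta\le\xi^{r+2}$. Consider a list of gadgets, each on a complex generated by $O(1)$ $r$-faces, and each with a weight in $[1,n^{1/2}]$. Suppose that their root $r$-faces, counted with weights, are $\theta$-bounded. Suppose that each new vertex has at least $\xi n$ \emph{permitted} options, whatever permitted choices were made earlier in its gadget. Then all the gadgets can be embedded using permitted options so that
\begin{enumerate}
\item the images of the new $r$-faces are distinct from each other and from those of all root $r$-faces, and
\item the new $r$-faces, counted with weights, are $\xi^{-r}\theta$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed the gadgets in turn, choosing each vertex uniformly from the permitted options that preserve (i). Stop if (ii) fails after some gadget. Faces with the same last new vertex automatically have distinct images. So until we stop, (i) excludes only $O(\xi^{-r}\theta n)\le\xi n/2$ options, and each choice takes any given value with conditional probability at most $2/(\xi n)$.

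Fix $f\in V_{r-1}$. Let $X_i$ be the weight of the $i$th gadget times the number of its new $r$-faces whose images contain $f$, or zero if we have stopped. If $X_i>0$ then some $f'\sub f$ lies in a root $r$-face of this gadget, and $f\sm f'$ consists of its new vertices. For given $f'$ this has conditional probability $O((\xi n)^{-(r-1-|f'|)})$. The gadgets with a root $r$-face containing $f'$ have total weight at most $\theta n^{r-|f'|}$. Hence the conditional expectations of the $X_i$ have bounds summing to $O(\xi^{1-r}\theta n)\le\xi^{-r}\theta n/2$. As $X_i=O(n^{1/2})$ and $\theta n\ge n^{3/4}$, whp $\sum X_i\le\xi^{-r}\theta n$ for all $f$, so we never stop.
\end{proof}

\subsection{The reserve}

We say that two points of $\{0,1\}^k$ are \emph{$i$-close} if they agree outside the first $k_i$ coordinates. This is an equivalence relation with classes of size $m_i$.

\begin{lemma} \label{reserve}
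We can identify $V$ with a subset of $\{0,1\}^k$, and choose an $r$-graph $\Gamma$ on $V$, so that the following hold.
\begin{enumerate}
\item Every common neighbourhood has at least $m_0^{1/2}$ vertices $0$-close to any given point.
\item $\Gamma$ is $2\rho$-bounded, and for any points $u_1,\dots,u_r$ it has at most $k^2$ edges $\{v_1,\dots,v_r\}$ in which each $v_l$ is $r$-close to $u_l$.
\item For any $A$, $\psi\in\Phi^A$ and label $l\notin\Dom\psi$, there are at least $\omega\rho^Qn/2$ vertices $v$ such that $\psi\cup(l\mapsto v)\in\Phi^A$ and all $r$-subsets of $\im\psi\cup\{v\}$ containing $v$ are in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a uniformly random injection $V\to\{0,1\}^k$, and put each $r$-set in $\Gamma$ independently with probability $\rho$. There are $n^{O(1)}$ conditions, and each holds whp. Indeed, by \eqref{eq:ext} the count in (i) is hypergeometric with mean at least $\omega m_0/2\ge2m_0^{1/2}$. The degrees in (ii) are binomial with mean at most $\rho n$. The second count in (ii) is binomial with mean at most $\rho m_r^r\le1$, so it exceeds $k^2$ with probability at most $1/(k^2)!$. In (iii) there are at least $\omega n$ candidates, which succeed independently with probability at least $\rho^Q$.
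\end{proof}

We fix these choices. The \emph{reserve} $R$ is the set of atoms of $G$ that lie at edges of $\Gamma$, each taken once.

\subsection{Proof modulo lemmas}

The two key lemmas are as follows. The first is proved in section \ref{sec:ex} and the second in section \ref{sec:int}.

\begin{lemma} \label{absorber} (absorber)
There are sets $\mc{N}\sub\mc{M}$ of molecules in $\Phi$ such that
\begin{enumerate}
\item $\pl\mc{N}$ is an $\omega^{q+4}$-bounded set of atoms of $G$ that contains $R$,
\item every $r$-set lies in the images of $O(n^{1/2})$ members of $\mc{M}$, and
\item for every $L\sub R$ with $L\in\mc{L}$ there is $\mc{N}_L\sub\mc{M}$ with $\pl\mc{N}_L=\pl\mc{N}-L$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{rational} (rational decomposition)
Assume of $G\ge0$ only that it satisfies \eqref{eq:ext}, with $\omega\ge n^{-1/2}$. Let $J$ be in the real span of $\mc{L}$ and supported on atoms of $G$. Then $J=\pl y$ for some real vector $y$, supported on molecules $M$ in $\Phi$ with $\pl M\le G$, such that $\|y\|=O(\omega^{-q}n^{r-q}\|J\|)$.
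\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mc{N}$ and $\mc{M}$ from Lemma \ref{absorber} and put $G'=G-\pl\mc{N}\in\mc{L}$. Passing from $G$ to $G'$ deletes $O(\omega^{q+4}n)$ vertices from any common neighbourhood, so $G'$ satisfies \eqref{eq:ext} with $\omega/2$ in place of $\omega$.

\medskip\noindent\emph{Boosting.}
Let $y$ witness the regularity of $G$. Each atom is in $O(n^{q-r})$ molecules, so $\|G\|=O(\omega^{-1})$. Put $y'_M=y_M\prod_xG'_x/G_x$, where $x$ ranges over the atoms of $M$. Then $y'_M=0$ unless $\pl M\le G'$, in which case $y'_M\ge2^{-Q}\omega n^{r-q}$, as $\pl\mc{N}$ is a set. Among the molecules containing a given atom $x$ of $G$, only $O(\omega^{q+4}n^{q-r})$ have another atom in $\pl\mc{N}$. Hence
\[ (\pl y')_x=\frac{G'_x}{G_x}\big((1\pm c)G_x+O(\omega^{q+3})\big)=G'_x+O(\omega^{q+3}). \]
Apply Lemma \ref{rational} for $G'$ to $J=G'-\pl y'$. This gives a correction of norm $O(\omega^3n^{r-q})$. Adding it to $y'$, we obtain $y''$ with
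\[ \pl y''=G'\qquad\text{and}\qquad 0\le y''_M\le2\omega^{-1}n^{r-q}. \]

\noindent\emph{Nibble.}
Form a hypergraph $\mc{H}$ with $G'_x$ vertices (\emph{copies}) for each atom $x$. Select each molecule $M\notin\mc{M}$ independently with probability $n^{1/2}y''_M$. For each selected $M$, form an edge from a uniformly random copy of each of its atoms, padded with private vertices to size $Q+1$.

By Lemma \ref{absorber}(ii), each copy has expected degree $n^{1/2}-O(\omega^{-1})$. Two copies lie in at most one edge on average, as the atoms of a molecule lie at distinct $r$-sets. So whp all copies have degree $(1\pm n^{-1/5})n^{1/2}$, and all codegrees are at most $n^{1/5}$. Let $\Delta=(1+n^{-1/5})n^{1/2}$.

For $f\in V_{r-1}$, let $d_f=O(\omega^{-1}n)$ be the number of copies at $r$-sets containing $f$, and let $w_f$ count these copies in each edge. Then $w_f(\mc{H})\ge(1-2n^{-1/5})\Delta d_f$. Apply Theorem \ref{egj} to the $w_f$ with $d_f\ge n^{1/2}$, noting that $\Delta^{-\varepsilon}\le n^{-2\beta}$. The matching misses at most $n^{1/2}+2n^{-2\beta}d_f$ of these copies for every $f$. So we obtain a set $\mc{D}_1$ of molecules, disjoint from $\mc{M}$, whose \emph{leave} $G'-\pl\mc{D}_1$ is nonnegative and $n^{-\beta}$-bounded.

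\medskip\noindent\emph{Cover.}
For each copy of an atom $x=a_A(\psi)$ in the leave, take the gadget of type $A$ and weight $1$ generated by one $q$-face extending $\psi$. Permit the options given by Lemma \ref{reserve}(iii), except those that complete a molecule of $\mc{M}\cup\mc{D}_1$. There are $O(n^{1/2})$ exceptions, as such a molecule contains $x$. By \eqref{eq:param}, Lemma \ref{greedy} applies with $\xi=\rho^{Q+2}$ and $\theta=n^{-\beta}$.

The resulting molecules are distinct, since each has a new $r$-face. Their new atoms are distinct and lie in $R$. So they form a set $\mc{D}_2$, disjoint from $\mc{M}\cup\mc{D}_1$, with $\pl\mc{D}_1+\pl\mc{D}_2=G'+L$ for some $L\sub R$.

\medskip\noindent\emph{Absorption.}
The last equation shows that $L\in\mc{L}$. Now $\mc{D}_1\cup\mc{D}_2\cup\mc{N}_L$ is a $\gamma(\Phi)$-decomposition of $(G'+L)+(\pl\mc{N}-L)=G$.
\end{proof}

\section{Clique exchange} \label{sec:ex}

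In this section we deduce Lemma \ref{absorber} from the following lemma, which is proved in section \ref{sec:bdd}.

\begin{lemma} \label{bddint} (bounded integral decomposition)
There is a multiset $\mc{W}$ of legal cells of size $O(1)$ such that
\begin{enumerate}
\item for every $L\sub R$ with $L\in\mc{L}$, the values of some submultiset $\mc{W}_L$ sum to $-L$, and
\item $\mu^2$ is $m_0^{-1}$-bounded, where $\mu(e)$ is the number of faces with image $e$ in cells of $\mc{W}$, counted with multiplicity, plus the number of atoms of $R$ at $e$.
\end{enumerate}
\end{lemma}

\subsection{Realising one cell}

Fix a prime $p$ with $q\le p\le2q$. Let $\Omega$ be the set of all $r$-faces $\psi$ with $\psi(l)\in\{l\}\times\mb{F}_p$ for each $l$. A polynomial $g$ over $\mb{F}_p$ defines a $q$-face $l\mapsto(l,g(l))$. Let $\Upsilon^+$ consist of the faces defined by polynomials of degree less than $r$, and $\Upsilon^-$ of those defined by monic polynomials of degree $r$. By interpolation,
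\[ [\Upsilon^+]=[\Upsilon^-]=\Omega. \]
The zero polynomial defines the \emph{base} $\phi^0\in\Upsilon^+$. For $B\in[q]_r$, the polynomial $\prod_{l\in B}(t-l)$ defines a face $\phi^B\in\Upsilon^-$ that agrees with $\phi^0$ exactly on $B$.

Call a multiset of $r$-faces \emph{decomposable} if it is a sum of skeleta of $q$-faces. Suppose that two $q$-faces $\phi,\phi'$ extend an $r$-face $\psi$ with domain $B$ and share no other vertex. Take a copy of $\Omega$ in which $\phi^0=\phi$, $\phi^B=\phi'$ and all other vertices are new, and define the set
\[ E(\phi,\phi')=\Omega-[\phi]-[\phi']+\psi. \]
Adding either $[\phi]-\psi$ or $[\phi']-\psi$ to this set makes it decomposable, by $\Upsilon^-\sm\{\phi'\}$ or $\Upsilon^+\sm\{\phi\}$ respectively.

\begin{lemma} \label{realise}
Let $J$ be a legal cell of size $O(1)$. There is a gadget, on the complex generated by the faces of $J$, that contains a set $E$ of new $r$-faces and sets $P,N$ of $q$-faces with $[P]=J^++E$ and $[N]=J^-+E$.
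\end{lemma}

\begin{proof}
By Lemma \ref{fill} we have $J=[\hat J]$ in some gadget. List the faces of $\hat J$ with multiplicity, and call them positive and negative \emph{cliques}. At each $r$-face $\psi$, pair off positive and negative cliques containing $\psi$ until only one sign is left. The unpaired occurrences of $r$-faces in positive cliques form $J^+$, and those in negative cliques form $J^-$.

For each clique $\phi$, add a copy $\Omega_\phi$ of $\Omega$ with base $\phi$ and all other vertices new. Write $\phi^B$ for the corresponding faces in this copy. Then for each pair $s=(\phi,\phi',\psi)$, where $\phi$ is positive, $\phi'$ is negative and $\Dom\psi=B$, extend $\psi$ by new vertices to a $q$-face $\phi_s$, and add
\[ E_s=E(\phi^B,\phi_s)+([\phi_s]-\psi)+E(\phi_s,\phi'^B). \]
Both $E_s+[\phi^B]-\psi$ and $E_s+[\phi'^B]-\psi$ are decomposable: in each case, join the middle term to the outer term that has not been completed. Let
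\[ E=\sum_\phi(\Omega_\phi-[\phi])+\sum_sE_s. \]
This is a set of new faces, since the last new vertex of any face in a summand was added for that summand.

To decompose $J^-+E$, first decompose $\Omega_\phi-[\phi]$ by $\Upsilon^+\sm\{\phi\}$ for each positive clique $\phi$. Next decompose $E_s+[\phi'^B]-\psi$ for each pair $s=(\phi,\phi',\psi)$. For each negative clique $\phi'$, what is left of $\Omega_{\phi'}-[\phi']$, together with the unpaired faces of $\phi'$, is $\Omega_{\phi'}-\sum_B[\phi'^B]$, where the sum is over the $B$ at which $\phi'$ is paired. This is decomposed by part of $\Upsilon^-$. So we obtain $N$, and by symmetry $P$. As $q>r$, each $q$-face has a new $r$-face, so none is repeated in $P$ or in $N$.

Finally, consider a vertex added after $\hat J$. The faces having it as last new vertex lie in one copy $\Omega_\phi$, or in the two copies used for one pair. So they use at most $2p\le h$ vertices of each label, and their roots lie in one clique. Thus we still have a gadget.
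\end{proof}

\subsection{Proof of Lemma \ref{absorber}}

Replacing $N$ by $P$ in Lemma \ref{realise} adds the value of $J$. So our aim is to trade $\mc{W}$ for a family of cells whose negative parts have no atom in common.

Write each cell of $\mc{W}$ as a sum of signed faces, and call each term with a nonzero atom a \emph{slot}. Also give each $x\in R$ one positive slot, namely a type $A$ and a face $\psi$ with $a_A(\psi)=x$. Each slot $s$ has a sign $\epsilon_s$, a face $\psi_s$ and a type. There are at most $\mu(e)\le n^{1/2}$ slots at $e$. A \emph{couple} $(s,s')$ consists of a positive slot $s$ and a negative slot $s'$ with the same atom.

\medskip\noindent\emph{First round.}
For each slot $s$, with $B=\Dom\psi_s$, take a copy of $\Omega$ in which $\phi^0|_B=\psi_s$ and all other vertices are new. Let
\[ F_s=[\phi^0]-\psi_s\ \text{ if $s$ is positive},\qquad F_s=\Omega-[\phi^0]-[\phi^B]+\psi_s\ \text{ if $s$ is negative}. \]
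In both cases $F_s$ is a set of new faces and $\epsilon_s\psi_s+F_s$ is a cell. Give this gadget the type of $s$ and weight $\mu(\im\psi_s)$.

For each couple $(s,s')$, take new vertices $v_l$ for $l\in\Dom\psi_s$, and define a chain $O_{ss'}$ of new faces by
\[ \psi_s+O_{ss'}=\bigotimes_l(\psi_s(l)-v_l). \]
This octahedron is null, so it is a cell. Give this gadget the type of $s$ and weight $1$.

The weighted roots of all these gadgets are $(2/m_0)$-bounded by Lemma \ref{bddint}(ii). We embed them by Lemma \ref{greedy}, with $\xi=\omega/2$ and all options permitted.

\medskip\noindent\emph{New cells.}
Let $\mc{F}$ consist of the following cells:
\begin{enumerate}[label=(\alph*)]
\item $W-\sum_s(\epsilon_s\psi_s+F_s)$ for each $W\in\mc{W}$, where the sum is over the slots of $W$;
\item $-(\psi_s+F_s)$ for the slot $s$ of each atom in $R$;
\item $F_s-O_{ss'}$ with the type of $s$, and $F_{s'}+O_{ss'}\lambda$ with the type of $s'$, for each couple $(s,s')$, where $\psi_{s'}=\psi_s\lambda$.
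\end{enumerate}
Those in (c) are cells because they equal $(\psi_s+F_s)-(\psi_s+O_{ss'})$ and $(-\psi_{s'}+F_{s'})+(\psi_s+O_{ss'})\lambda$. By Lemma \ref{atoms}, $O_{ss'}$ and $O_{ss'}\lambda$ have the same atoms in their respective types. In particular, all cells of $\mc{F}$ are legal.

Write $a(F_s)$ for the sum of the atoms of $F_s$. A cell in (a) has value $-\sum_sa(F_s)$. The cell in (b) for $x\in R$ has value $-x-a(F_s)$. The two cells in (c) have total value $a(F_s)+a(F_{s'})$.

The atoms of the negative parts $J^-$, for $J\in\mc{F}$, are those of $R$, of the $F_s$ and of the $O_{ss'}$. Each occurs exactly once, by Lemma \ref{greedy}(i).

Now let $L\sub R$ be in $\mc{L}$. The values of $\mc{W}_L$ sum to $-L$, so the slots of $\mc{W}_L$ and of $L$ can be partitioned into couples. Let $\mc{F}_L$ consist of the cells in (a) for $\mc{W}_L$, in (b) for $L$, and in (c) for these couples. All terms $a(F_s)$ cancel, so the values of $\mc{F}_L$ sum to $-L$.

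\medskip\noindent\emph{Second round.}
A face of $F_s$ is used by at most $1+\mu(\im\psi_s)$ cells of $\mc{F}$. A face of $O_{ss'}$ is used by two, up to relabelling. All other faces of these cells are counted by $\mu$. So, by our choice of weights, the faces of $\mc{F}$ are $O(\omega^{-r}/m_0)$-bounded, and each $r$-set is the image of $O(n^{1/2})$ of them.

For each nonzero $J\in\mc{F}$, take the gadget of Lemma \ref{realise} with weight $1$. Embed these gadgets by Lemma \ref{greedy} with $\xi=\omega/2$, as \eqref{eq:param} allows. Regard the resulting sets $P_J$ and $N_J$ as sets of molecules with the type of $J$. Different gadgets share no molecule, as each $q$-face has a new $r$-face. Let
\[ \mc{N}=\bigcup_JN_J\qquad\text{and}\qquad\mc{M}=\bigcup_J(P_J\cup N_J). \]

The vector $\pl\mc{N}$ consists of the atoms of the parts $J^-$ and some atoms of new faces. So it is a set of atoms of $G$ containing $R$. It is $O(\omega^{-2r}/m_0)$-bounded, which gives (i) by \eqref{eq:param}. Each $r$-set occurs in $O(n^{1/2})$ of the gadgets, which gives (ii). For (iii), replace $N_J$ by $P_J$ for each $J\in\mc{F}_L$. \qed

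\section{Integral decomposition} \label{sec:int}

In this section we use only \eqref{eq:ext}. We show how to move cells from a complete complex into $\Phi$, and how to split a lattice vector into partite pieces. We then deduce Lemma \ref{rational}.

\subsection{Transfer}

\begin{lemma} \label{transfer}
Let $X\supseteq V$ be finite, and let $\ell$ exceed a suitable constant. Suppose that each $v\in X$ is assigned a set $Y(v)\sub V$, containing $v$ if $v\in V$, that meets every common neighbourhood in at least $2\ell$ vertices. Then there is a random linear map $T$ on combinations of atoms on $X$ that fixes every atom of $G$ and has the following property. For each cell $J$ on $X$ of size $O(1)$, there is a legal cell $TJ$ of the same type and of size $O(1)$, with $\pl TJ=T\pl J$, such that
\begin{enumerate}
\item for each face $\chi$ of $TJ$, some face $\psi$ of $J$ with the same domain has $\chi(l)\in Y(\psi(l))$ for all $l$, and
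\item any $j\le q$ given vertices not occurring in $J$ all occur in $TJ$ with probability $O(\ell^{-j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each face $\psi$ on $X$ with fewer than $r$ vertices, we define by induction on its size a chain $T(\psi)$ in $\Phi$ of size $O(1)$. Its vertices of label $l$ will lie in $Y(\psi(l))$, and we will have
\[ T(\psi)|_C=T(\psi|_C)\qquad\text{and}\qquad T(\psi\lambda)=T(\psi)\lambda. \]
If $\psi\in\Phi$, put $T(\psi)=\psi$. From each other class under relabelling, pick one face $\psi$. Apply Lemma \ref{fill}, with any type, to the chains $T(\psi|_C)$ for $C\subsetneq\Dom\psi$. Embed the gadget by choosing each new vertex of label $l$ uniformly from its options in $Y(\psi(l))$, of which there are at least $\ell$. Let $T(\psi)$ be the resulting chain, and put $T(\psi\lambda)=T(\psi)\lambda$. This is well defined as $\psi\lambda$ determines $\lambda$. It has the required restrictions by induction, and it lies in $\Phi$ as $\Phi$ is adapted.

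For an $r$-face $\psi$ and a type $A$, we define a chain $T^A(\psi)$ in $\Phi^A$ that restricts to $T(\psi|_C)$ for all $C\subsetneq\Dom\psi$. If $\psi\in\Phi^A$, put $T^A(\psi)=\psi$. This covers all the pairs $(A,\psi)$ that represent atoms of $G$. Otherwise we use the same random filling, now with type $A$. We do this for every remaining pair with $a_A(\psi)=0$, and for one pair representing each remaining atom. For any other pair $(A',\psi\lambda)$ representing that atom, put $T^{A'}(\psi\lambda)=T^A(\psi)\lambda$.

By Lemma \ref{atoms}, this last chain lies in $\Phi^{A'}$, and the rule $T(a_A(\psi))=a_A(T^A(\psi))$ is well defined. For a cell $J$ of type $A$, let $TJ=(T^A(J_B):B\in[q]_r)$. This is a cell because $T$ commutes with restriction, and (i) holds by construction. For (ii), the vertices of $TJ$ not in $J$ were chosen in $O(1)$ fillings, determined by the subfaces of the faces of $J$. Each filling involves $O(1)$ choices, and each choice takes any given value with conditional probability at most $1/\ell$.
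\end{proof}

\subsection{Localisation}

Let $I=[q]^2$ be a set of \emph{tags}. We first attach distinct tags to the vertices of a face, in a way that commutes with restriction and relabelling. For a face $\psi:B\to V$, let $\psi^*$ give $\psi(l)$ the tag $(|B|,b)$, where $\psi(l)$ is the $b$th smallest element of $\im\psi$. Define $\tau(\es)=\es$ and
\begin{equation} \label{eq:tau}
\tau(\psi)=\sum_{C\subsetneq B}(-1)^{|B\sm C|-1}\,\tau(\psi|_C)\otimes\psi^*|_{B\sm C}.
\end{equation}
By induction, each term is $\psi$ with distinct tags attached, and $\tau(\psi\lambda)=\tau(\psi)\lambda$. Also, $\tau$ commutes with restriction. Indeed, on deleting a label $l$, the terms for $C$ and $C\cup\{l\}$ cancel by induction for each $C\subsetneq B\sm\{l\}$, which leaves only $\tau(\psi|_{B\sm\{l\}})$.

Now let $U$ be a finite set, and fix any maps $\pi_S:V\to U$, one for each $S\sub V$ with $|S|\le r$. Let
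\[ X=V\cup(U\times I\times\{0,\dots,r\}). \]
The vertex $(u,t,i)$ has \emph{position} $u$, \emph{tag} $t$ and \emph{level} $i$. An \emph{$S$-face} is a face $\sigma\otimes\chi$, where $\im\sigma=S$ and the vertices of $\chi$ have level $|S|$ and distinct tags. These give \emph{$S$-atoms} and \emph{$S$-molecules}. For an $S$-molecule $M$, let $\pl_SM$ be the sum of its atoms at sets containing $S$.

Let $\sigma\sub\psi$ be faces on $V$, with $S=\im\sigma$ of size at most $r$. Define $\Pi_\sigma(\psi)$ by applying $\tau$ to the part of $\psi$ outside $\sigma$, and then replacing each tagged vertex $(v,t)$ by $(\pi_S(v),t,|S|)$. Lemma \ref{expand}, applied to all faces on $V$ with at most $r$ vertices, gives null chains $z(\sigma)$ of size $O(1)$ with $z(\sigma\lambda)=z(\sigma)\lambda$. By induction, their terms are injective and
\begin{equation} \label{eq:z}
\text{\parbox{0.8\textwidth}{in each face of $z(\sigma)$, the vertex of label $l$ is $\sigma(l)$, or has position $\pi_{S'}(\sigma(l))$ and level $|S'|$ for some $S'\subsetneq\im\sigma$.}}
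\end{equation}
To each $S$-molecule $M=(A,\sigma\otimes\chi)$ we associate the cell
\[ W(M)=[z(\sigma)\otimes\chi] \]
of type $A$. As $z(\sigma)$ is null, its $B$-component vanishes unless $B\supseteq\Dom\sigma$. So each of its faces is the union of a face of $z(\sigma)$ with $r-|S|$ vertices of $\chi$.

\begin{lemma} \label{local}
For each $J\in\mc{L}$ there are combinations $J^S$ of $S$-atoms, for $|S|\le r$, with the following properties.
\begin{enumerate}
\item $J^S$ is an integer combination of vectors $\pl_SM$, where $M$ is an $S$-molecule with positions in $\pi_S(V)$.
\item An $S$-atom whose tagged vertices have positions $u_1,\dots,u_j$ has coefficient $O(\sum|J_x|)$ in $J^S$. Here the sum is over the atoms $x$ at sets $S\cup\{v_1,\dots,v_j\}$ with all $\pi_S(v_l)=u_l$.
\item Whenever $J^S=\sum_My_M\pl_SM$ for every $S$, with $M$ ranging over $S$-molecules, we have $J=\sum_{S,M}y_M\pl W(M)$.
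\end{enumerate}
The same holds with real coefficients for $J$ in the real span of $\mc{L}$.
\end{lemma}

\begin{proof}
For a face $\psi$ on $V$, let $\Lambda_S(\psi)=\sigma\otimes\Pi_\sigma(\psi)$ if $\psi$ has a restriction $\sigma$ with image $S$, and $\Lambda_S(\psi)=0$ otherwise. For an $S$-face, let $Z(\sigma\otimes\chi)=z(\sigma)\otimes\chi$. Both maps commute with relabelling, so they act on atoms by Lemma \ref{atoms}. Put $J^S=\Lambda_SJ$. Then (ii) is immediate.

As $\tau$ commutes with restriction, $\Lambda_S\pl(A,\phi)=\pl_S(A,\Lambda_S\phi)$ for every molecule on $V$, which gives (i). For (iii), \eqref{eq:expand} says that $J=\sum_SZJ^S$, and the description of $W(M)$ above says that $Z\pl_SM=\pl W(M)$.
\end{proof}

The problem posed by $J^S$ has a simple product form. Define the \emph{shape} of an $S$-molecule or $S$-atom by replacing each tagged vertex with its tag. As the tags are distinct, an $S$-atom is determined by its shape and the position attached to each of its tags. Let $M(\alpha,u)$ be the $S$-molecule of shape $\alpha$ whose positions are read off from $u\in U^I$. Then, with $j=r-|S|$,
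\begin{equation} \label{eq:product}
\pl_SM(\alpha,u)=\sum_{K\in I_j}g_{\alpha,K}\otimes u|_K,
\end{equation}
where $g_{\alpha,K}$ is the atom of $\alpha$ at $S\cup K$, or zero if there is none. There are $O(1)$ shapes and, up to renaming $S$, only $O(1)$ possible systems $(g_{\alpha,K})$. So any constant that depends only on this system is $O(1)$.

\subsection{Proof of Lemma \ref{rational}}

We may assume $\|J\|=1$. Apply Lemma \ref{local} with $U$ a single point. Then $\|J^S\|=O(n^{r-|S|})$, and there are $O(1)$ $S$-molecules. By linear algebra in bounded dimension, $J^S=\sum_My_M\pl_SM$ with all $|y_M|=O(n^{r-|S|})$.

Apply Lemma \ref{transfer} with all $Y(v)=V$ and $\ell=\omega n/2$. As $J$ is supported on atoms of $G$,
\[ J=TJ=\sum_{S,M}y_M\pl TW(M). \]
By Lemma \ref{fill}, write each $TW(M)$ as the skeleton of a chain $\hat W_M$ in a gadget, and embed this gadget by choosing uniformly random options. Regard $\hat W_M$ as a combination of molecules with the type of $M$. These molecules lie in $\Phi$ and use only atoms of $G$. The expectation of $\sum_{S,M}y_M\hat W_M$ is therefore a solution with the required support.

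It remains to bound its entries. The vertices of $W(M)$ in $V$ lie in $S$. So, by Lemma \ref{transfer}(ii) and the random embedding, a given $q$-face $\phi$ with $|S\cap\im\phi|=b$ occurs in $\hat W_M$ with probability $O((\omega n)^{b-q})$. There are $O(n^{i-b})$ such sets $S$ of size $i$. Their total contribution is
\[ O\big(n^{i-b}\cdot n^{r-i}\cdot(\omega n)^{b-q}\big)=O(\omega^{-q}n^{r-q}), \]
and summing over $i$ and $b$ completes the proof. \qed

\section{Bounded integral decomposition} \label{sec:bdd}

It remains to prove Lemma \ref{bddint}. We first solve the problem \eqref{eq:product} on a cube, with a polylogarithmic loss. In the first two subsections $U'=\{0,1\}^{k'}$, where $k/2\le k'\le k$, and chains may contain non-injective functions.

\subsection{Flows}

Direct each edge of the cube $U'$ towards the end with more ones. For a finite set $C$, a \emph{box} is a chain $\bigotimes_{l\in C}(u_l-u'_l)$ in which each $u_lu'_l$ is a directed edge.

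\begin{lemma} \label{flow}
Every null chain $N$ of functions $C\to U'$ is an integer combination of boxes with coefficients of absolute value at most $\|N\|+|C|k$.
\end{lemma}

\begin{proof}
Let $E$ be the set of directed edges, and let $d:\mb{R}^E\to\mb{R}^{U'}$ send $uu'$ to $u-u'$. We seek a small integer vector $F$ with $d^{\otimes C}F=N$. We use two linear maps $\eta,\eta':\mb{R}^{U'}\to\mb{R}^E$ for which $d\eta$ and $d\eta'$ fix all vectors with sum zero.

For $f\in\mb{R}^{U'}$, let $f_b$ be obtained by averaging $f$ over the first $b$ coordinates. On an edge $uu'$ in direction $b$, let $\eta f$ take the value $(f_{b-1}(u)-f_{b-1}(u'))/2$. Then $d\eta f=\sum_b(f_{b-1}-f_b)=f-f_{k'}$, and $\|\eta f\|\le\|f\|$. Let $\eta'$ send each vertex to a path from it to the origin, so that $\eta'$ is integral.

Put $F_1=\eta^{\otimes C}N$ and $F_2=(\eta')^{\otimes C}N$. As $N$ is null, $d^{\otimes C}F_1=d^{\otimes C}F_2=N$. Moreover, $\|F_1\|\le\|N\|$ and $F_2$ is integral.

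The kernel of $d$ is spanned by the $4$-cycles of the cube. So the kernel of $d^{\otimes C}$ is spanned by the tensors $\kappa$ with a $4$-cycle in one factor and a single edge in each other factor. Write $F_1=F_2+\sum_\kappa c_\kappa\kappa$, and put $F=F_2+\sum_\kappa\lfloor c_\kappa\rfloor\kappa$. Each element of $E^C$ occurs in at most $|C|k$ of the tensors $\kappa$, so $\|F-F_1\|\le|C|k$.
\end{proof}

\subsection{The dense partite problem}

Fix $0\le j\le r$ and a system $(g_{\alpha,K})$ as in \eqref{eq:product}. For $u\in(U')^I$ write $v(\alpha,u)=\sum_{K\in I_j}g_{\alpha,K}\otimes u|_K$.

\begin{lemma} \label{dense}
There is $\mc{U}\sub(U')^I$ such that
\begin{enumerate}
\item each function $K\to U'$ with $K\in I_j$ extends to at most $k^{O(1)}$ members of $\mc{U}$, and
\item each integer combination $J$ of the vectors $v(\alpha,u)$ can be written as one that uses only $u\in\mc{U}$, with coefficients of absolute value at most $k^{O(1)}(\|J\|+1)$.
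\end{enumerate}
\end{lemma}

\begin{proof}
Identify $U'$ with a field, and $I$ with a subset of it. A \emph{codeword} is the restriction to $I$ of a polynomial of degree less than $j$. For $|C|\le j$, each function $C\to U'$ extends to exactly $|U'|^{j-|C|}$ codewords. Let $\mc{U}$ consist of all functions obtained from a codeword by changing at most one bit in each of its $|I|$ entries. There are at most $(k+1)^{|I|}$ patterns of changes, which gives (i).

For (ii), let $J_K$ be the component of $J$ for $K\in I_j$. For $C\sub I$ with $|C|\le j$, define the \emph{$C$-shadow} of $J$ to be $(J_K|_C:K\supseteq C)$, viewed as a vector-valued function on $(U')^C$. The $C$-shadow of $v(\alpha,u)$ is $g^C_\alpha\otimes u|_C$, where $g^C_\alpha=(g_{\alpha,K}:K\supseteq C)$. We cancel the shadows one at a time, in increasing order of $|C|$. When all have been cancelled we will have $J=0$, as the shadows with $|C|=j$ are its components.

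Consider the step for $C$, and let $J$ denote the current vector. Its $C$-shadow is null, since the shadows for all proper subsets of $C$ vanish. Its entries are at most $\|J\||U'|^{j-|C|}$, and its values lie in the lattice generated by the $g^C_\alpha$. Fix a basis of this lattice, and express each basis vector as an integer combination of the $g^C_\alpha$. This writes the shadow as $\sum_\alpha g^C_\alpha\otimes N_\alpha$, where each $N_\alpha$ is a null integer chain with $\|N_\alpha\|=O(\|J\||U'|^{j-|C|})$.

Write each $N_\alpha$ as a combination of boxes by Lemma \ref{flow}. Share the coefficient of each box $\bigotimes_{l\in C}(u_l-u'_l)$ as evenly as possible, in integers, among the $|U'|^{j-|C|}$ codewords $u$ that extend $(u_l:l\in C)$. Each share is $O(\|J\|+k)$. For each such codeword, subtract from $J$ its share times
\[ v\Big(\alpha,\ \bigotimes_{l\in C}(u_l-u'_l)\otimes u|_{I\sm C}\Big), \]
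where $v$ is extended linearly. This cancels the $C$-shadow. It does not affect the $C'$-shadow for any $C'\not\supseteq C$, so the earlier shadows remain zero.

The step uses only members of $\mc{U}$, each at most $k^{O(1)}$ times. So its coefficients are at most $k^{O(1)}(\|J\|+1)$, and by (i) so is the norm of the new $J$. There are $O(1)$ steps, which gives (ii).
\end{proof}

\subsection{Proof of Lemma \ref{bddint}}

Recall that $V\sub\{0,1\}^k$, and take $U=\{0,1\}^k$. We regard each vertex of $V$ as its own position, and add points modulo $2$. For $S\sub V$ with $|S|=i\le r$, let $\pi_S$ overwrite the first $k_{i+1}$ bits of a vertex with those of $\sum_{v\in S}v$. Then $\pi_S(V)$ lies in a subcube $U_S$ of dimension $k-k_{i+1}\ge k/2$. Let $\mc{U}_S\sub U_S^I$ be given by Lemma \ref{dense} for the system \eqref{eq:product} belonging to $S$.

For $v\in X$, let $Y(v)$ be the set of vertices of $V$ that are $0$-close to the position of $v$. By Lemma \ref{reserve}(i), we can apply Lemma \ref{transfer} with $\ell=m_0^{1/2}/2$. We fix any outcome $T$.

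\medskip\noindent\emph{The family.}
Let $L\sub R$ be in $\mc{L}$, and apply Lemma \ref{local} to $J=-L$. If $|S|<r$ then $\pi_S(v)$ is $r$-close to $v$, so $\|J^S\|=O(k^2)$ by Lemmas \ref{local}(ii) and \ref{reserve}(ii). If $|S|=r$ then $\|J^S\|=O(1)$, and $J^S=0$ unless $S\in\Gamma$.

By Lemmas \ref{local}(i) and \ref{dense}, each $J^S$ is an integer combination of the vectors $\pl_SM(\alpha,u)$ with $u\in\mc{U}_S$. The coefficients have absolute value at most some integer $b=k^{O(1)}$ that does not depend on $L$.

Let $\mc{W}$ consist of $b$ copies of $TW(M(\alpha,u))$ and $b$ copies of its negative, for every $S$ with $|S|<r$ or $S\in\Gamma$, every shape $\alpha$, and every $u\in\mc{U}_S$. These are legal cells of size $O(1)$. Since $TJ=J$, Lemma \ref{local}(iii) shows that $J$ is the sum of the values of a submultiset. This proves (i).

\medskip\noindent\emph{Boundedness.}
Write $\mu=\mu_0+\dots+\mu_r$, where $\mu_i$ counts the faces coming from sets $S$ of size $i$, and $\mu_r$ also counts the atoms of $R$. Suppose that a cell coming from $(S,\alpha,u)$, with $|S|=i$, has a face with image $e$. By \eqref{eq:z} and Lemma \ref{transfer}(i), we can write $e=e_1\cup e_2$, where
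\begin{itemize}[itemsep=0pt,topsep=2pt]
\item the $i$ vertices of $e_1$ are $i$-close to those of $S$, in some order, and
\item the $r-i$ vertices of $e_2$ are $0$-close to the entries of $u$ at some $r-i$ tags.
\end{itemize}
Fix $f\in V_{r-1}$.

First let $i<r$. Given $e$, there are $O(m_i^i)$ choices for $S$ and $O(m_0^{r-i})$ for those entries of $u$. There are then $k^{O(1)}$ choices for $u$, by Lemma \ref{dense}(i). So $\mu_i(e)\le k^{O(1)}m_i^r$.

Next consider the bits numbered $k_i+1,\dots,k_{i+1}$. On these bits, each vertex of $e_2$ agrees with the sum of $S$, and hence with the sum of $e_1$. As $e_2\ne\es$, every vertex of $e$ lies in a subset of $e$ whose sum vanishes on these bits. So if $\mu_i(f\cup\{v\})>0$, then $v$ agrees on these bits with the sum of some subset of $f$. This leaves $O(nm_i/m_{i+1})$ choices for $v$. Therefore
\[ \sum_{e\supseteq f}\mu_i(e)^2\le k^{O(1)}m_i^{2r}\cdot nm_i^{1-5r}\le k^{O(1)}n/m_0^2. \]

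Now let $i=r$. If $\mu_r(e)>0$ then the vertices of $e$ are $r$-close to those of an edge of $\Gamma$. By Lemma \ref{reserve}(ii), $\mu_r(e)\le k^{O(1)}$. The number of such $e\supseteq f$ is $O(m_r^{r-1}\cdot\rho n\cdot m_r)$: we choose the $r-1$ vertices of the edge that are close to $f$, then its last vertex, and then the last vertex of $e$. As $\rho=m_r^{-5r}$, we again have $\sum_{e\supseteq f}\mu_r(e)^2\le k^{O(1)}n/m_0^2$.

Finally, $\mu^2\le(r+1)\sum_i\mu_i^2$, so $\sum_{e\supseteq f}\mu(e)^2\le k^{O(1)}n/m_0^2\le n/m_0$. This proves (ii), and completes the proof of Theorem \ref{main}. \qed

\end{document}
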